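# Global solutions of the hard-sphere Hamilton–Jacobi equation around large Boltzmann solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi solved the functional Hamilton–Jacobi equation of a hard-sphere gas globally in time near equilibrium. He assumed either that the forcing vanishes and the data satisfy orthogonality conditions, or that the terminal perturbation decays exponentially. We remove both alternatives, and we replace the equilibrium by an arbitrarily large Boltzmann solution with a uniform Gaussian bound and no vacuum. The solution is bounded and analytic on a neighbourhood independent of time. The forcing may be merely square integrable in time, and the exponent 2 is optimal. We also compute the long-time limit, which in general is not Poissonian.

## 1. Introduction

### 1.1 The problem

Let $d\ge3$, let $\mathbb T^d$ be the unit torus, and put $D=\partial_s+v\cdot\nabla_x$. Equations involving $D$ are understood in the mild sense, integrated along characteristics. We write
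$$B=((v_*-v)\cdot\omega)_+,\qquad v'=v+((v_*-v)\cdot\omega)\omega,\qquad v_*'=v+v_*-v',\qquad \zeta=(1,v,|v|^2).$$
Set $\langle f,h\rangle=\int fh\,dx\,dv$ and $\langle v\rangle=1+|v|$. Let $X_k$ be the complex space with norm $\|h\|_k=\operatorname{ess\,sup}\langle v\rangle^k|h|$. Throughout, $k>d$, and $M$ is the standard Maxwellian.

The equation, derived in [BGSS] for the limiting cumulant generating functional, is
$$\partial_t\mathcal I(t,g)=\mathcal H\Big(\frac{\partial\mathcal I(t,g)}{\partial g(t)},g(t)\Big),\qquad \mathcal I(0,g)=\int f^0(e^{g(0)}-1),\tag{HJ}$$
where $\mathcal H(\varphi,p)=\frac12\int B\varphi\varphi_*(e^{p'+p_*'-p-p_*}-1)\,d\omega\,dv_*\,dv\,dx$. The derivative in $g(t)$ is taken at fixed $Dg$.

Define
$$Q_\eta(f,h)=\tfrac12\int B\,\eta_*\,(f'h_*'+h'f_*'-fh_*-hf_*)\,d\omega\,dv_* .$$
The characteristics of (HJ) on $[0,T]$ solve
$$D\psi=Q_\eta(\psi,\psi)-\phi\psi,\quad \psi(0)=\psi_0;\qquad -D\eta=Q_\psi(\eta,\eta)-\phi\eta,\quad \eta(T)=\eta_T.\tag{S}$$
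Given any real linear combination $\ell$ of the components of $\zeta$, the data are
$$\psi_0=f^0e^{-\ell},\qquad \eta_T=\gamma(T),\qquad \gamma(t):=e^{g(t)+\ell},\qquad \phi=Dg.\tag{1}$$
The action of a solution is
$$\mathcal S_T=\langle\psi(T),\eta(T)\rangle-\int_0^TH(\psi,\eta)\,ds,\qquad H(\psi,\eta)=\tfrac12\langle\eta,Q_\eta(\psi,\psi)\rangle .$$

### 1.2 Previous results

Bodineau, Gallagher, Saint-Raymond and Simonella [BGSS] solved (HJ) for short times. To my knowledge, the best global results are Theorems 2.1 and 2.2 of Qi [Qi].

Qi takes a centred Gaussian $\mathcal G$ and $e^\ell=M/\mathcal G$. He requires $\psi_0$ and $\gamma(t)$ to be close to $\mathcal G$ in $X_{k+1}$, $\psi_0$ to be Lipschitz along free transport, and $g$ to have bounded derivatives in $(t,x)$. He constructs a bounded global mild solution in two cases:

* **(Q1)** $\phi\equiv0$, and both $\psi_0-\mathcal G$ and $\gamma(t)-\mathcal G$ are orthogonal to $\zeta\mathcal G$.
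* **(Q2)** $\|\gamma(t)-\mathcal G\|_{k+1}$ decays exponentially in $t$, and $\phi$ is small in $L^1_tL^\infty\cap C_tL^\infty$.

In case (Q1), with terminal value $\hat g$, he obtains the Poissonian long-time limit $\int Me^{\hat g}-1$. His theorems are stated for $k>4$. His collision estimate uses $k>d+1$, which is the same condition when $d=3$.

For the particle system, the law of large numbers [DHM] and a central limit theorem [O] have been obtained on the lifespan of a regular Boltzmann solution. These results do not provide a solution of (HJ).

### 1.3 New results

Call $F\ge0$ a *regular solution* if $DF=Q_1(F,F)$ on $[0,\infty)$ and, for some $A,\beta>0$,
$$F\le Ae^{-\beta|v|^2},\qquad \int F\,dv\ge1/A .$$
No smallness or smoothness is required. Fix such an $F$ and a Gaussian $n=e^{\kappa_0-\kappa|v|^2}$ with $0<\kappa<\beta$. Put $\bar\psi=F/n$. Then $(\bar\psi,n)$ solves (S) with $\phi=0$.

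Let $\mu$ be the Maxwellian with the same mass, momentum and energy as $F$, and let $m=\mu/n$. For $a\in\mathbb C^{d+2}$, write $m_a=me^{a\cdot\zeta}$, and define $n_a$ and $\mu_a$ in the same way.

For a function $y$ on $[0,T]$, with $I_j=[j,j+1]\cap[0,T]$ and $0\le j\le T$, set
$$[y]_\infty^2=\sum_j\sup_{I_j}|y|^2,\qquad [y]_1^2=\sum_j\Big(\int_{I_j}|y|\Big)^2 .$$
We measure the forcing by
$$N_T(\phi)=\big[\|\phi\|_0\big]_1+\sup_{s\le T}\Big\|\int_0^s\!\!\int_{\mathbb T^d}\phi\,dx\,d\tau\Big\|_{-2}.$$
Then $N_T(\phi)\le2\|\phi\|_{L^1_tL^\infty}$, and
$$N_T(Dg)\le\|Dg\|_{L^p_tL^\infty}+\sup_s\|g(s)-g(0)\|_{-2}\qquad(1\le p\le2).\tag{2}$$
The size of the data, which may be complex, is
$$\delta=\|\psi_0-\bar\psi(0)\|_k+\|\eta_T-n\|_k+N_T(\phi).$$

**Theorem 1.** There are $\delta_0,\epsilon_0,\lambda,C>0$, depending only on $F,n,k$, such that the following holds for every $T\ge0$ and all data with $\delta<\delta_0$.

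**(a)** System (S) has exactly one solution with
$$\sup_{s\le T}\big(\|\psi(s)-\bar\psi(s)\|_k+\|\eta(s)-n\|_k\big)\le\epsilon_0.\tag{3}$$
The left side is at most $C\delta$, and the solution is holomorphic in the data. If $\phi$ is real and $\psi_0,\eta_T\ge0$, then $\psi,\eta\ge0$.

**(b)** The action is holomorphic, $|\mathcal S_T|\le C$, and
$$d\mathcal S_T=\langle\eta(0),d\psi_0\rangle+\langle\psi(T),d\eta_T\rangle-\int_0^T\langle\psi\eta,d\phi\rangle\,ds.\tag{4}$$

**(c)** There are functions $a(s),b(s)$, bounded by $C\delta$, such that
$$\|\psi(s)-m_{a(s)}\|_k\le Ce^{-\lambda s}+C\int_0^se^{-\lambda(s-\tau)}\|\phi(\tau)\|_0\,d\tau,$$
$$\|\eta(s)-n_{b(s)}\|_k\le Ce^{-\lambda(T-s)}+C\int_s^Te^{-\lambda(\tau-s)}\|\phi(\tau)\|_0\,d\tau.$$

**Theorem 2.** Let $f^0\in L^1$. Suppose that the data (1) satisfy $\delta<\delta_0$ for every $T\ge0$. Then
$$\mathcal I(t,g)=\mathcal S_t(\psi_0,\gamma(t),Dg)-\int f^0$$
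is bounded uniformly in $t$, is $C^1$ in $t$, and solves (HJ) on $[0,\infty)$. If $F$ is independent of $x$, the same holds with $\bar\psi(0)$ and $n$ exchanged in the definition of $\delta$.

With $F=\mathcal G^2$ and $n=\mathcal G$, both (Q1) and (Q2) are special cases of these hypotheses. By Cauchy's inequalities, the $j$-th derivative of $\mathcal S_T$ at the reference data has norm at most $C^{j+1}j!$, uniformly in $T$.

**Corollary 3 (large data).** Equation (HJ) has a bounded global solution for all $g$ with $\|g-\bar g\|_{L^\infty}+\|Dg\|_{L^2_tL^\infty}$ sufficiently small, in each of the following cases.

1. $\bar g=0$, and $f^0$ is the initial value of a regular solution. This includes every nonzero $f^0(v)\ge0$ bounded by a Gaussian.
2. $f^0=M$, and $\bar g(v)$ is any real measurable function with $\bar g\le C+\alpha|v|^2$ for some $\alpha<1/2$.

*Proof.* By [GPV, Theorem 1], the energy-conserving spatially homogeneous solution with Gaussian-bounded initial value has a Gaussian bound uniform in time. If it is nonzero, it is therefore regular. In case 1, apply Theorem 2 and (2) with $e^\ell=n$. In case 2, use the exchanged version with $F(0)=Me^{\bar g}$ and $e^\ell=M/n$. ∎

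**Theorem 4 (long-time limit).** Let $\phi=0$, and fix data $\psi_0$ and $\eta_T=\gamma$ with $\delta<\delta_0$. The function
$$W(a,b)=\langle\psi_0,n_b\rangle+\langle m_a,\gamma\rangle-\langle m_a,n_b\rangle$$
has a unique critical point $(a_\infty,b_\infty)$ in a fixed neighbourhood of $0$. Moreover,
$$\|\psi(s)-m_{a_\infty}\|_k\le Ce^{-\lambda s/2},\qquad \|\eta(s)-n_{b_\infty}\|_k\le Ce^{-\lambda(T-s)/2},$$
$$|\mathcal S_T-W(a_\infty,b_\infty)|\le Ce^{-\lambda T/2}.$$
With $\gamma=e^{\hat g+\ell}$, the functional $\mathcal I_\infty(\hat g)=W(a_\infty,b_\infty)-\int f^0$ is a stationary solution of (HJ).

Under (Q1) the critical point is $0$, and we recover Qi's limit. In general the limit remembers the initial fluctuations of the conserved quantities. For example, if $e^\ell=n$ and $\hat g=b\cdot\zeta$, then $b_\infty=b$ and $\mathcal I_\infty=\int f^0(e^{b\cdot\zeta}-1)$. The Poissonian value would be $\int\mu(e^{b\cdot\zeta}-1)$.

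**Theorem 5 (the exponent 2 is optimal).** Let $G=\sqrt M$, $h(v)=v_1v_2/(1+|v|^2)$, and $g=\sigma\sin(s)h(v)$ with $0<\sigma\le1$. Take $T\in2\pi\mathbb N$, $\psi_0=\eta_T=G$ and $\phi=Dg$. There are $\epsilon_1,C_1>0$ such that, if $\sigma^2T\ge C_1$, then (S) has no solution with
$$\sup_s(\|\psi-G\|_k+\|\eta-G\|_k)\le\epsilon_1.$$

Theorem 1 gives such a solution when $\sigma^2T$ is small. If instead $\sigma^2T=C_1$ and $T\to\infty$, then $\|g\|_{L^\infty}+\|Dg\|_{L^p(0,T;L^\infty)}\to0$ for every $p>2$. So Theorem 1 fails for $L^p$ forcing with $p>2$.

These results concern (HJ) itself. As in [Qi], we do not identify $\mathcal I$ with the limit of the microscopic functional beyond the short time of [BGSS]. For general inhomogeneous data the existence of $F$ is a hypothesis; note that (S) contains the Boltzmann equation as the case $g=0$.

**Method.** We use Qi's setting, in which both unknowns lie in a polynomially weighted space. Without orthogonality, a solution can drift along the family of equilibria $(m_a,n_b)$. We test the backward equation against the moving invariants $\zeta m_a$. Apart from an explicit forcing term, the drift is then a total derivative plus products of square-integrable quantities. Around $(\bar\psi,n)$ the linearized problem is triangular, which allows $F$ to be large.

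Constants below never depend on $T$. We decrease $\delta_0$ finitely many times.

## 2. Preliminaries

We use two classical results.

* **Ukai** ([U]; see also [UY, Chapter 2]). Let $\mu$ be a Maxwellian and $j$ be large. Solutions of $Dh=2Q_{\sqrt\mu}(\sqrt\mu,h)$ on $\mathbb T^d\times\mathbb R^d$ satisfy $\|h(s)-P_0h(0)\|_j\le Ce^{-\lambda_0s}\|h(0)\|_j$ for some $\lambda_0>0$. Here $P_0$ is the orthogonal projection onto the span of $\zeta\sqrt\mu$. The operator $-2Q_{\sqrt\mu}(\sqrt\mu,\cdot)$ is self-adjoint and nonnegative on $L^2_v$, has this span as its kernel, and has a spectral gap.
* **Lions** ([L]). Let $F$ be a global renormalized solution on the torus, with finite mass, energy and entropy, satisfying the entropy inequality. Every sequence $t_j\to\infty$ has a subsequence along which $F(t_j+\cdot)$ converges strongly in $L^1((0,1)\times\mathbb T^d\times\mathbb R^d)$ to a Maxwellian independent of $(s,x)$.

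Put $\nu[f]=\int Bf_*\,d\omega\,dv_*$, and let $Q^+$ be the gain part of $Q$. Thus
$$Q_\eta(f,h)=Q^+_\eta(f,h)-\tfrac12f\nu[\eta h]-\tfrac12h\nu[\eta f].$$

**Lemma 6.** For $k>d$, we have $|\nu[\eta f]|\le C\langle v\rangle\|\eta\|_k\|f\|_k$ and
$$\|Q^+_\eta(f,h)\|_k+\|Q_\eta(f,h)\|_{k-1}\le C\|\eta\|_k\|f\|_k\|h\|_k.$$

*Proof.* The bound on $\nu$ follows from $2k>d+1$. Since $\max(|v'|,|v_*'|)\ge|v|/\sqrt2$ and $\langle v_*\rangle^{-k}$ is integrable, it remains to show
$$\sup_{v,v_*}\int B\,\big(\langle v'\rangle^{-k}+\langle v_*'\rangle^{-k}\big)\,d\omega<\infty.$$
Write $v_*-v=Re$ and $\omega=e\cos\theta+e'\sin\theta$, with unit vectors $e\perp e'$. Then $B\,d\omega\le R\,d\theta\,de'$. As $\theta$ runs over $[0,\pi]$, each of $v'$ and $v_*'$ goes once around a circle at speed $R$. A circle has length at most $2\pi\rho$ inside any ball of radius $\rho$. Hence the integral is at most $C\sum_{j\ge0}2^{j(1-k)}$. ∎

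The usual collisional changes of variables give the following identities, and also their versions with $m$ and $n$ exchanged:
$$Q_\eta(m_a+U,m_a+U)=Q_\eta(2m_a+U,U),\qquad \langle\zeta n_b,Q_{n_b}(f,h)\rangle=0,\tag{5}$$
$$\langle\zeta\eta,Q_\eta(\psi,\psi)\rangle=\langle\zeta\psi,Q_\psi(\eta,\eta)\rangle,\tag{6}$$
$$H(\psi,\eta)=-\tfrac14\int B(\psi'\psi_*'-\psi\psi_*)(\eta'\eta_*'-\eta\eta_*).\tag{7}$$
In particular, $\partial_\eta H=Q_\eta(\psi,\psi)$ and $\partial_\psi H=Q_\psi(\eta,\eta)$.

All these integrals converge absolutely because $2k-3>d$. For the same reason,
$$\tfrac d{ds}\langle\zeta f,h\rangle=\langle\zeta Df,h\rangle+\langle\zeta f,Dh\rangle$$
whenever $f,h$ are bounded in $X_k$ and $\|Df\|_{k-1},\|Dh\|_{k-1}$ are integrable. By (6), $\langle\zeta\psi,\eta\rangle$ is therefore constant along solutions of (S).

The two bounds defining a regular solution imply, for some $\nu_0>0$,
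$$\nu_0\langle v\rangle\le\nu[F],\ \nu[\mu]\le C\langle v\rangle.$$

**Lemma 7.** The function $m$ has Gaussian decay, and $r:=\bar\psi-m$ satisfies $\|r(s)\|_k\to0$ as $s\to\infty$.

*Proof.* The Gaussian bound justifies the conservation laws and the H-theorem. It also identifies every limit in Lions' theorem as $\mu$. Thus $\mu\le Ae^{-\beta|v|^2}$, and $h=F-\mu$ satisfies $\int_s^{s+1}\|h\|_{L^1}\to0$.

We pass to $L^\infty$ by using Duhamel's formula twice, as in [G]. We have
$$Dh+\nu[\mu]h=q:=Q_1^+(F+\mu,h)-F\nu[h].$$
Put $\varrho=\int|h|\,dv$. We claim that $|q|\le\varepsilon+C_\varepsilon\varrho$ for every $\varepsilon>0$.

Let $y=v_*-v$. By the Gaussian bound, the region $|y|>R$ contributes at most $\varepsilon/2$ when $R$ is large. Consider the images of $1_{|y|\le R}\,dy\,d\omega$ under the maps $y$, $(y\cdot\omega)\omega$ and $y-(y\cdot\omega)\omega$. They are finite and rotation invariant, with absolutely continuous radial laws, so they have integrable densities. The remaining part of $|q|$ is therefore bounded by a velocity convolution $j*|h|$ with $0\le j\in L^1$. Finally, $j*|h|\le N\varrho+A\int j1_{j>N}$, and a large $N$ proves the claim.

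It follows that
$$|h(s,x,v)|\le Ae^{-\nu_0s}+\varepsilon/\nu_0+C_\varepsilon\int_0^se^{-\nu_0\tau}\varrho(s-\tau,x-\tau v)\,d\tau.\tag{8}$$
Integrate (8) over $|v|\le R$ and use
$$\int_{|v|\le R}\varrho(s-\tau,x-\tau v)\,dv\le C\min\big\{R^d,\ (R+1/\tau)^d\|h(s-\tau)\|_{L^1}\big\}.$$
Letting $s\to\infty$, then $\varepsilon\to0$, then $R\to\infty$, we get $\|\varrho(s)\|_{L^\infty}\to0$. Now (8) gives $\|h(s)\|_0\to0$. Since $|h|\le Ae^{-\beta|v|^2}$ and $\kappa<\beta$, we conclude that $\|h(s)/n\|_k\to0$. ∎

## 3. Linear estimates

Let $J(c)=\int\zeta\mu_c\,dv$ and $\Gamma(c)=J'(c)=\int\zeta\otimes\zeta\,\mu_c\,dv$. The matrix $\Gamma(0)$ is positive definite, so $J$ is biholomorphic near $0$. The maps $a\mapsto m_a,n_a$ are holomorphic from a neighbourhood of $0$ into every $X_j$.

Define
$$P^+h=m\,\zeta\cdot\Gamma(0)^{-1}\langle\zeta n,h\rangle,\qquad P^-h=n\,\zeta\cdot\Gamma(0)^{-1}\langle\zeta m,h\rangle,\qquad \Pi^\pm=1-P^\pm.$$
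These projections commute with $D$, and $P^\pm$ map $X_{k-1}$ boundedly into $X_k$. Put
$$L_s^+h=2Q_n(\bar\psi(s),h),\qquad L_s^-h=2Q_{\bar\psi(s)}(n,h).$$
Let $L^\pm$ be the same operators with $m$ in place of $\bar\psi(s)$.

**Lemma 8.** There is $\lambda>0$ with the following property. For $u(0)\in X_k\cap\ker P^+$, the equation $Du=\Pi^+(L_s^+u+q_1+q_2)$ has a unique solution bounded in $X_k$, provided the right side of (9) is finite. It satisfies $P^+u=0$ and
$$e^{\lambda s}\|u(s)\|_k\le C\Big(\|u(0)\|_k+\sup_{\tau\le s}e^{\lambda\tau}\|q_1(\tau)\|_{k-1}+\int_0^se^{\lambda\tau}\|q_2(\tau)\|_k\,d\tau\Big).\tag{9}$$
The same holds with $L^+$ in place of $L_s^+$. The time-reversed statement holds for $-Dw=\Pi^-(L_s^-w+q_1+q_2)$ with $w(T)\in X_k\cap\ker P^-$.

*Proof.* We start with three observations.

(i) Estimate (9) holds for $Du+\nu_1u=q_1+q_2$ if $\nu_0\langle v\rangle\le\nu_1\le C\langle v\rangle$ and $\lambda\le\nu_0/2$. Indeed, $\int_0^\infty\langle v\rangle e^{-(\nu_0\langle v\rangle-\lambda)\tau}d\tau\le2/\nu_0$.

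(ii) Estimate (9) survives a perturbation that is small from $X_k$ to $X_{k-1}$, since the perturbation can be put in $q_1$ and absorbed.

(iii) Adding uniformly bounded operators on $X_k$ to the equation in (i) gives a uniquely solvable Volterra equation. By Gronwall's lemma, (9) survives on intervals of bounded length.

By Lemma 6, the operators $\Pi^\pm L_s^\pm+\nu[F]$ and $L^\pm+\nu[\mu]$ are bounded on $X_k$. This gives existence and uniqueness. Also $D(P^+u)=0$, so $P^+u=0$.

*Constant coefficients.* We use a splitting in the spirit of [GMM]. By (5), $\Pi^+L^+=L^+$. Write $L^+=-\nu[\mu]+K$, where $K$ is bounded on every $X_j$ with $j>d$. Let $\chi=1_{|v|\le N}$ and $R=\chi K\chi$. For $\max(d,k-1)<k'<k$,
$$\|(K-R)h\|_{k-1}\le\|(1-\chi)Kh\|_{k-1}+\|K(1-\chi)h\|_{k'}\le CN^{k'-k}\|h\|_k.$$
Fix $N$ so large that, by (i) and (ii), estimate (9) holds for the operator $L^+-R$.

Let $q=\Pi^+(q_1+q_2)$, and solve $Dy=(L^+-R)y+q$ with $y(0)=u(0)$. Then $y$ obeys (9). The difference $z=u-y$ satisfies
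$$Dz=L^+z+Ry,\qquad z(0)=0,\qquad P^+z=-P^+y.$$
Multiplication by $\sqrt{n/m}$ conjugates $(L^+,P^+)$ to the operator and projection in Ukai's theorem. The source $Ry$ has bounded velocity support, so that theorem applies to it. The solutions in the two weighted spaces coincide, because they are given by the same Picard series. Hence
$$\|\chi z(s)\|_k\le C\|y(s)\|_k+C\int_0^se^{-\lambda_0(s-\tau)}\|y(\tau)\|_k\,d\tau.$$
For $\lambda<\lambda_0$, it follows that $\chi u$, and hence $Ru$, obeys the bound (9). The equation $Du=(L^+-R)u+Ru+q$ now gives (9) for $u$.

For $L^-$, exchange $m$ and $n$ and replace $(s,x)$ by $(T-s,-x)$.

*Variable coefficients.* We have $\|(L_s^\pm-L^\pm)h\|_{k-1}\le C\|r(s)\|_k\|h\|_k$. By Lemma 7, (ii) applies for $s\ge s_0$, with $s_0$ independent of $T$. On the rest of $[0,T]$, use (iii). Concatenating the two estimates, in either time direction, completes the proof. ∎

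The conservation laws give $P^+r=0$, and $Dr=L^+r+Q_n(r,r)$. Apply Lemma 8 from a large initial time and absorb the quadratic term using Lemma 7. This yields
$$\|r(s)\|_k+\|Dr(s)\|_{k-1}\le Ce^{-\lambda s}.\tag{10}$$

Define
$$\|u\|_{\mathcal U}=\big[\|u\|_k\big]_\infty+\big[\|Du\|_{k-1}\big]_1.$$
By (10), $\|r\|_{\mathcal U}\le C$. Estimate (9) bounds $\sup_{I_j}\|u\|_k$ by a discrete convolution with $e^{-\lambda j}$. Young's inequality and the equation give
$$\|u\|_{\mathcal U}\le C\Big(\|u(0)\|_k+\big[\|q_1\|_{k-1}\big]_\infty+\big[\|q_2\|_k\big]_1\Big),\tag{11}$$
and likewise for $w$. We will also use
$$\sup|y|\le[y]_\infty,\qquad [y]_1\le[y]_\infty,\qquad \int_0^T|y\tilde y|\le[y]_\infty[\tilde y]_1.\tag{12}$$

## 4. The modulated equations

Every pair that is uniformly close to $(\bar\psi,n)$ can be written as
$$\psi=m_a+U,\quad U=r+u,\qquad \eta=n_b+w,\qquad P^+u=P^-w=0,\tag{13}$$
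by taking $a=J^{-1}\langle\zeta n,\psi\rangle$ and $b=J^{-1}\langle\zeta m,\eta\rangle$. Put $c=a+b$ and
$$\epsilon=\sup_s\big(|a|+|b|+\|u\|_k+\|w\|_k\big).$$
This quantity is comparable to the left side of (3). In this section $\epsilon$ is small and $(\psi_0,\eta_T)$ is close to $(\bar\psi(0),n)$. The forcing $\phi\in L^1_tL^\infty$ is arbitrary.

Set
$$q^-=Q_\psi(\eta,\eta)-L_s^-w,\qquad q^+=Q_\eta(\psi,\psi)-Q_n(\bar\psi,\bar\psi)-L_s^+u.$$
By (5),
$$q^-=Q_\psi(2n_b+w,w)-Q_{\bar\psi}(2n,w),$$
$$q^+=Q_{\eta-n}(2m_a+U,U)+2Q_n(m_a-m,U)+Q_n(u,u).$$
Consequently
$$\|q^-\|_{k-1}\le C\epsilon\|w\|_k,\qquad \|q^+\|_{k-1}\le C(|a|+|b|+\|w\|_k)\|U\|_k+C\|u\|_k^2.\tag{14}$$
We also have $\langle\zeta\psi,\eta\rangle=J(c)+E$, where
$$E=\langle\zeta(n_b-n),U\rangle+\langle\zeta(m_a-m),w\rangle+\langle\zeta U,w\rangle.$$

**Lemma 9.** Let $b_T=J^{-1}\langle\zeta m,\eta_T\rangle$. The pair (13) solves (S) if and only if
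$$-Dw=\Pi^-\big[L_s^-w+q^--\phi\eta+(\dot b\cdot\zeta)(n_b-n)\big],\qquad w(T)=\eta_T-n_{b_T},\tag{M1}$$
$$-\dot b=\Gamma(c)^{-1}\big\{\langle\zeta(m_a-m),Dw\rangle+\langle\zeta m_a,Q_U(\eta,\eta)-\phi w\rangle-\langle\zeta\mu_c,\phi\rangle\big\},\quad b(T)=b_T,\tag{M2}$$
$$c=J^{-1}\big(\langle\zeta\psi_0,\eta(0)\rangle-E\big),\tag{M3}$$
$$Du=\Pi^+\big[L_s^+u+q^+-\phi\psi-(\dot a\cdot\zeta)(m_a-m)\big],\quad u(0)=\Pi^+(\psi_0-m_{a(0)}-r(0)).\tag{M4}$$

*Proof.* Consider the residuals
$$\mathcal R^-=-D\eta+\phi\eta-Q_\psi(\eta,\eta),\qquad \mathcal R^+=D\psi+\phi\psi-Q_\eta(\psi,\psi).$$
The differential equations in (M1) and (M4) say that $\Pi^\pm\mathcal R^\pm=0$. By (5) and $\langle\zeta m,Dw\rangle=0$, the one in (M2) says that $\langle\zeta m_a,\mathcal R^-\rangle=0$. Equation (M3) says that $\langle\zeta\psi,\eta\rangle\equiv\langle\zeta\psi_0,\eta(0)\rangle$. Thus (S) implies (M1)–(M4).

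Conversely, (M1) gives $\mathcal R^-=(\alpha^-\cdot\zeta)n$ for some vector $\alpha^-(s)$. Then (M2) gives $\Gamma(a)\alpha^-=0$, so $\mathcal R^-=0$. The terminal conditions give $\eta(T)=\eta_T$.

Next, (M4) gives $\mathcal R^+=(\alpha^+\cdot\zeta)m$. Differentiating (M3) and using (6), we get $\langle\zeta\eta,\mathcal R^+\rangle=0$. The matrix $\int\zeta\otimes\zeta\,m\eta$ is close to $\Gamma(0)$, so $\alpha^+=0$. The same argument applies to $\psi(0)-\psi_0$, which lies in the range of $P^+$ by (M4) and is orthogonal to $\zeta\eta(0)$ by (M3). ∎

**Lemma 10.** Every solution of (S) with $\epsilon$ sufficiently small satisfies
$$|\dot a|\le C\big(\epsilon\|U\|_k+|\langle\zeta n,\phi\psi\rangle|\big),\qquad |\dot b|\le C\big(\|\psi-m\|_k\|w\|_k+|\langle\zeta m,\phi\eta\rangle|\big),\tag{15}$$
$$\|w(s)\|_k\le Ce^{-\lambda(T-s)}\|w(T)\|_k+C\int_s^Te^{-\lambda(\tau-s)}\|\phi\|_0\,d\tau,\tag{16}$$
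$$\|u(s)\|_k\le Ce^{-\lambda s}\Big(\|u(0)\|_k+\epsilon\sup_\tau e^{\lambda\tau}\|r(\tau)\|_k\Big)+C\int_0^se^{-\lambda(s-\tau)}\|\phi\|_0\,d\tau.\tag{17}$$

*Proof.* Pair the two equations of (S) with $\zeta n$ and $\zeta m$ respectively. By (5),
$$\Gamma(a)\dot a=\langle\zeta n,Q_{\eta-n}(2m_a+U,U)-\phi\psi\rangle,\qquad -\Gamma(b)\dot b=\langle\zeta m,Q_{\psi-m}(2n_b+w,w)-\phi\eta\rangle.$$
This gives (15).

By (14) and (15), the source in (M1) splits as $q_1+q_2$ with $\|q_1\|_{k-1}\le C\epsilon\|w\|_k$ and $\|q_2\|_k\le C\|\phi\|_0$. The source in (M4) splits in the same way, with $\|q_1\|_{k-1}\le C\epsilon(\|u\|_k+\|r\|_k)$. Apply Lemma 8 and absorb the terms $\epsilon\|w\|_k$ and $\epsilon\|u\|_k$. ∎

## 5. Proof of Theorem 1

### Existence and holomorphy

For absolutely continuous $\mathbb C^{d+2}$-valued functions, put
$$\|b\|_{\mathcal A}=\sup|b|+[\dot b]_1,\qquad \|c\|_{\mathcal C}=\|c\|_{\mathcal A}+\min_{c_0\in\mathbb C^{d+2}}[c-c_0]_\infty.$$
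A minimizing $c_0$ satisfies $|c_0|\le\|c\|_{\mathcal C}$.

We work in the Banach space of quadruples $z=(w,b,c,u)$ with $P^-w=P^+u=0$, with norm
$$Z=\|w\|_{\mathcal U}+\|b\|_{\mathcal A}+\|c\|_{\mathcal C}+\|u\|_{\mathcal U}.$$
Given $z$, put $a=c-b$ and define $\psi,\eta$ by (13).

Define $\mathcal Tz=(\hat w,\hat b,\hat c,\hat u)$ by putting hats on the left sides of (M1)–(M4), including the boundary conditions, and on the arguments of the displayed operators $L_s^\pm$. All other terms, including $q^\pm$, are evaluated at $z$.

For small $Z$ and $\delta$, this map is well defined by Lemma 8. It is holomorphic in $z$ and the data, because it is built from bounded multilinear maps and holomorphic functions of finite-dimensional variables. Note that $\|U\|_{\mathcal U}\le C$. We claim that
$$\begin{aligned}
\|\hat w\|_{\mathcal U}&\le C(\delta+Z^2),\\
\|\hat b\|_{\mathcal A}&\le C(\delta+\|w\|_{\mathcal U}),\\
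\|\hat c\|_{\mathcal C}&\le C(\delta+\|w\|_{\mathcal U}+\|b\|_{\mathcal A}),\\
\|\hat u\|_{\mathcal U}&\le C(\delta+\|w\|_{\mathcal U}+\|b\|_{\mathcal A}+\|c\|_{\mathcal C}+Z^2).
\end{aligned}\tag{18}$$

*First and fourth lines.* We have $|b_T|+\|\hat w(T)\|_k\le C\delta$ and $\|\hat u(0)\|_k\le C(\delta+|a(0)|)$. Both lines now follow from (11) and (14).

*Second line.* By (5), $\|Q_U(\eta,\eta)\|_{k-1}\le C\|U\|_k\|w\|_k$. Hence
$$|\dot{\hat b}|\le C(\|Dw\|_{k-1}+\|w\|_k+\|\phi\|_0),$$
which bounds $[\dot{\hat b}]_1$. To bound $\sup|\hat b|$, we integrate the three terms of (M2) over $[s,T]$.

* Put $\xi=\Gamma(c)^{-1}\zeta(m_a-m)$. The first term equals $\frac d{ds}\langle\xi,w\rangle-\langle\dot\xi,w\rangle$, and $\|\dot\xi\|_k\le C(|\dot a|+|\dot c|)$. By (12), its integral is at most $CZ\|w\|_{\mathcal U}$.
* The second term contributes at most $C\int(\|U\|_k+\|\phi\|_0)\|w\|_k\le C\|w\|_{\mathcal U}$.
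* In the third term, replace $c$ by $c_0$. The error is at most $C[c-c_0]_\infty[\|\phi\|_0]_1\le C\delta$. What remains is $\Gamma(c_0)^{-1}\int_s^T\langle\zeta\mu_{c_0},\phi\rangle$. The second part of $N_T(\phi)$ bounds this by $C\delta$.

*Third line.* Let $j_0=\langle\zeta\psi_0,\eta(0)\rangle$. Since $\langle\zeta\bar\psi(0),n\rangle=J(0)$, we have
$$|j_0-J(0)|\le C(\delta+|b(0)|+\|w(0)\|_k).$$
The definition of $E$ and the product rule give
$$|E|\le C(|b|\,\|U\|_k+\|w\|_k),$$
$$|\dot E|\le C\big(|\dot b|+|\dot a|\,\|w\|_k+(|b|+\|w\|_k)\|DU\|_{k-1}+\|Dw\|_{k-1}\big).$$
Therefore
$$[E]_\infty+[\dot E]_1\le C(\|b\|_{\mathcal A}+\|w\|_{\mathcal U}).\tag{19}$$
Comparing $\hat c$ with the constant $J^{-1}(j_0)$ proves the third line.

The linear terms in (18) are strictly triangular. Introduce the equivalent norm
$$\|z\|_*=\|w\|_{\mathcal U}+\theta\|b\|_{\mathcal A}+\theta^2\|c\|_{\mathcal C}+\theta^3\|u\|_{\mathcal U},\qquad 0<\theta<1.$$
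Then $\|\mathcal Tz\|_*\le C(\delta+Z^2+\theta\|z\|_*)$. Choose first $\theta$ and then $\rho$ so small that
$$\|\mathcal Tz\|_*\le C\delta+\tfrac18\|z\|_*\qquad\text{for }\|z\|_*\le2\rho.$$
If $C\delta_0\le\rho/4$, then $\mathcal T$ maps this ball into the ball of radius $\rho/2$. By Cauchy's inequality, $\mathcal T$ is a $\frac12$-contraction on the closed ball of radius $\rho$.

Its fixed point satisfies $Z\le C\delta$ and solves (S) by Lemma 9. It is holomorphic in the data, as the uniform limit of the holomorphic iterates $\mathcal T^j0$.

### Uniqueness and (c)

Take any solution satisfying (3). Lemma 10, Young's inequality, (M1) and (M4) give
$$\|w\|_{\mathcal U}+\|u\|_{\mathcal U}+\|a\|_{\mathcal A}+\|b\|_{\mathcal A}\le C(\epsilon_0+\delta).$$
By (M3) and (19), the same bound holds for $\|c\|_{\mathcal C}$. For small $\epsilon_0$ and $\delta_0$, the corresponding $z$ is thus a fixed point of $\mathcal T$ in the ball of radius $\rho$. This proves uniqueness. We decrease $\delta_0$ so that the constructed solution satisfies (3) with $\epsilon_0/2$.

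Part (c) follows from (10), (16) and (17).

### Positivity

By uniqueness, real data give a real solution. For small $\delta$ we have $\nu[\psi\eta]\ge\frac12\nu_0\langle v\rangle$. By Lemma 6, the negative parts satisfy
$$D\psi_-+\big(\tfrac12\nu_0\langle v\rangle-\|\phi\|_0\big)\psi_-\le C\,1_{\psi<0}\,\langle v\rangle^{-k}\big(\|\psi_-\|_k+\|\eta_-\|_k\big),$$
and the corresponding backward inequality holds for $\eta_-$. Since $\int_\tau^s\|\phi\|_0\le\delta(s-\tau+2)$, the forcing costs at most a constant factor and half of the damping.

Let $p^+=\sup_s\|\psi_-\|_k$ and $p^-=\sup_s\|\eta_-\|_k$. Given $N$, we have $\psi>0$ on $|v|\le N$ once $s\ge s_0(N)$ and $\delta$ is small. For such $s$,
$$\|\psi_-(s)\|_k\le C\|\psi_-(s_0)\|_k+CN^{-1}(p^++p^-).$$
For $s\le s_0$, Gronwall's lemma and $\psi_0\ge0$ give $\|\psi_-(s)\|_k\le C(s_0)p^-$. Fixing $N$ large, we obtain $p^+\le C'p^-$.

Given $N'$, we have $\eta>0$ on $|v|\le N'$ at all times if $\delta$ is small. Since $\eta_T\ge0$, this gives $p^-\le C(p^++p^-)/N'$. Taking $N'$ large yields $p^-=p^+=0$.

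### Part (b)

By (7) and Lemma 6, $|H(\psi,\eta)|\le C\|U\|_k\|w\|_k$. Then (12) gives $|\mathcal S_T|\le C$.

On solutions we have $\langle\eta,D\psi+\phi\psi\rangle=2H$, so
$$\mathcal S_T=\langle\psi(T),\eta_T\rangle+\int_0^T\big(H(\psi,\eta)-\langle\eta,D\psi+\phi\psi\rangle\big)\,ds.$$
We differentiate with respect to the data, which is justified by holomorphy in the norm $Z$. Under the integral, the terms in $d\eta$ vanish by the forward equation. By the backward equation, the terms in $d\psi$ equal $-\frac d{ds}\langle d\psi,\eta\rangle$. This gives (4). ∎

## 6. Proof of Theorem 2

Choose $k'$ with $\max(d,k-1)<k'<k$, and put $\vartheta=k-k'$. We apply Theorem 1 with both $k$ and $k'$. After decreasing $\delta_0$, the two solutions coincide, and all data used below lie in half of the admissible ball for $k'$. On that half ball, Cauchy's inequality makes the solution Lipschitz in the data, uniformly in the horizon.

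Let $(\psi^t,\eta^t)$ be the solution with horizon $t$ and terminal value $\gamma(t)$. Let $\Sigma(t)$ be its action, and put $\mathfrak h(t)=H(\psi^t(t),\gamma(t))$. By (4), $\partial\mathcal I/\partial g(t)=\psi^t(t)\gamma(t)$. Since $\ell$ is a collision invariant, the right side of (HJ) equals $\mathfrak h(t)$. The initial condition is immediate. It remains to show that $\mathfrak h$ is continuous and $\Sigma'=\mathfrak h$.

Fix $t'=t+\tau$ with $\tau>0$ small, and write $(\psi,\eta)=(\psi^{t'},\eta^{t'})$. Since $D\gamma=\phi\gamma$, the difference $y=\eta-\gamma$ satisfies
$$Dy=\phi y-Q_\psi(\eta,\eta),\qquad y(t')=0.$$
So $\|y\|_{k-1}\le C\tau$ on $[t,t']$. Interpolating with $\|y\|_k\le C$ gives $\|y\|_{k'}\le C\tau^\vartheta$ there.

For $s\in[t,t']$, uniqueness shows that the restriction of $(\psi,\eta)$ to $[0,s]$ is the solution with terminal value $\eta(s)$. Hence $\|\psi(s)-\psi^s(s)\|_{k'}\le C\tau^\vartheta$, and
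$$H(\psi(s),\eta(s))=\mathfrak h(s)+O(\tau^\vartheta).\tag{20}$$
The left side is continuous in $s$ by dominated convergence, since $\psi$ and $\eta$ are bounded in $X_k$ and continuous in $L^1_{\rm loc}$. As (20) holds on every short interval, $\mathfrak h$ is continuous.

Because $\langle\psi,\eta\rangle$ is constant,
$$\Sigma(t')=\mathcal S_t(\psi_0,\eta(t),\phi)-\int_t^{t'}H(\psi,\eta)\,ds.$$
Integrating (4) along the segment from $\gamma(t)$ to $\eta(t)$ gives
$$\mathcal S_t(\psi_0,\eta(t),\phi)-\Sigma(t)=\langle\psi(t),y(t)\rangle+O\big(\|y(t)\|_{k'}\|y(t)\|_{k-1}\big).$$
Finally, $\frac d{ds}\langle\psi,\gamma\rangle=\langle Q_\eta(\psi,\psi),\gamma\rangle$ and $y(t')=0$. Therefore
$$\langle\psi(t),y(t)\rangle=\int_t^{t'}\langle Q_\eta(\psi,\psi),\gamma\rangle\,ds=2\int_t^{t'}H(\psi,\eta)\,ds+O(\tau^2).$$
Combining these three identities with (20), we get
$$\Sigma(t')-\Sigma(t)=\int_t^{t'}\mathfrak h(s)\,ds+O(\tau^{1+\vartheta}).$$
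Thus $\Sigma$ is $C^1$ and $\Sigma'=\mathfrak h$.

For the exchanged version, use the transformation
$$(\psi,\eta,\phi)(s,x,v)\mapsto(\eta,\psi,\phi)(T-s,-x,v).$$
It preserves (S) and the action, and it changes $N_T$ by at most a factor 2. So Theorem 1(a) and (b) hold around $(n,\bar\psi(T-\cdot))$. When $F$ is independent of $x$, we have $\|\bar\psi(s+\tau)-\bar\psi(s)\|_k\le C\tau$. For small $\tau$, the restrictions used above therefore remain in the uniqueness class, and the same proof applies. ∎

## 7. Proof of Theorem 4

We have
$$\partial_aW=\langle\zeta m_a,\gamma\rangle-J(a+b),\qquad \partial_bW=\langle\zeta\psi_0,n_b\rangle-J(a+b).$$
For the reference data, $\nabla W(0)=0$. The Hessian at $0$ is then
$$\begin{pmatrix}0&-\Gamma(0)\\-\Gamma(0)&\int\zeta\otimes\zeta\,(F(0)-\mu)\end{pmatrix},$$
which is invertible. By the inverse function theorem, for small $\delta$ the map $\nabla W$ is bi-Lipschitz on a fixed ball and has exactly one zero $(a_\infty,b_\infty)$ there.

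Since $\phi=0$, Lemma 10 and (10) give
$$\|U(s)\|_k+|\dot a(s)|\le Ce^{-\lambda s},\qquad \|w(s)\|_k+|\dot b(s)|\le Ce^{-\lambda(T-s)}.$$
With $a^*=a(T)$ and $b^*=b(0)$, it follows that
$$\|\psi(s)-m_{a^*}\|_k\le Ce^{-\lambda s},\qquad \|\eta(s)-n_{b^*}\|_k\le Ce^{-\lambda(T-s)}.$$
Evaluate the conserved vector $\langle\zeta\psi,\eta\rangle$ at $s=0$, $T/2$ and $T$. This shows that $\langle\zeta\psi_0,n_{b^*}\rangle$, $J(a^*+b^*)$ and $\langle\zeta m_{a^*},\gamma\rangle$ agree up to $O(e^{-\lambda T/2})$. Thus $|\nabla W(a^*,b^*)|\le Ce^{-\lambda T/2}$, and so
$$|a^*-a_\infty|+|b^*-b_\infty|\le Ce^{-\lambda T/2}.$$
The estimates for $\psi$ and $\eta$ follow.

Since $|H|\le C\|U\|_k\|w\|_k\le Ce^{-\lambda T}$,
$$\mathcal S_T=\langle\psi(T/2),\eta(T/2)\rangle+O(Te^{-\lambda T})=\langle m_{a_\infty},n_{b_\infty}\rangle+O(e^{-\lambda T/2}).$$
The mass components of $\nabla W=0$ give $\langle m_{a_\infty},n_{b_\infty}\rangle=W(a_\infty,b_\infty)$.

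Finally, criticality gives $\partial\mathcal I_\infty/\partial\hat g=m_{a_\infty}\gamma$. By (7), $\mathcal H(m_{a_\infty}\gamma,\hat g)=H(m_{a_\infty},\gamma)=0$. ∎

## 8. Proof of Theorem 5

Take $F=M$ and $m=n=G$. Then $r=0$, and $L_s^\pm=-\Lambda$, where $\Lambda=-2Q_G(G,\cdot)$. By parity, $hG$ is orthogonal to $\zeta G$.

Suppose that a solution exists with $\epsilon$ small. We have $u(0)=w(T)=0$, so (16) and (17) give $\|u\|_k+\|w\|_k\le C\sigma$. Since $\langle\zeta G,\phi G\rangle=0$, estimate (15) and equation (M3) give, for some constant $c_0$,
$$|\dot a|+|\dot b|+|c-c_0|\le C\epsilon\sigma.\tag{21}$$

Let $u_1$ solve $\dot u_1=-\Lambda u_1-\cos(s)hG$ with $u_1(0)=0$, and put $w_1(s)=u_1(T-s)$. Subtract $\sigma$ times their equations from (M4) and (M1). The remaining sources are $O(\epsilon\sigma)$ in $X_{k-1}$, so Lemma 8 gives
$$\|u-\sigma u_1\|_k+\|w-\sigma w_1\|_k\le C\epsilon\sigma.\tag{22}$$

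Multiply (M2) by $\Gamma(0)$, take the mass component, and integrate over $[0,T]$. We estimate each part.

* The left side is $O(\epsilon)$.
* The first term on the right is $O(\epsilon+\epsilon\sigma^2T)$, by (21) and the integration by parts of Section 5.
* The third term is $O(\epsilon\sigma^2T)$, by (21) and $\int_0^T\cos s\,ds=0$.
* In the second term we use (22). Exchanging $v$ and $v_*$ gives $\langle G,2Q_{u_1}(G,w_1)\rangle=-\langle\Lambda u_1,w_1\rangle$. The integrand is therefore
$$\sigma^2\langle-\Lambda u_1-\cos(s)hG,w_1\rangle+O(\epsilon\sigma^2)=\sigma^2\langle\dot u_1,w_1\rangle+O(\epsilon\sigma^2).$$

Consequently
$$\sigma^2\Big|\int_0^T\langle\dot u_1,w_1\rangle\,ds\Big|\le C\epsilon(1+\sigma^2T).\tag{23}$$

Put $y=(1+\Lambda^2)^{-1}hG$. This vector is nonzero and orthogonal to $\ker\Lambda$. Direct substitution shows that
$$u_1(s)=-(\Lambda\cos s+\sin s)y+\Lambda e^{-s\Lambda}y.$$
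The periodic parts of $\dot u_1$ and $w_1$ are thus $(\Lambda\sin s-\cos s)y$ and $(\sin s-\Lambda\cos s)y$. By the spectral gap, the transients contribute $O(1)$ to the integral. Hence
$$\int_0^T\langle\dot u_1,w_1\rangle\,ds=T\langle y,\Lambda y\rangle+O(1),\qquad \langle y,\Lambda y\rangle>0.$$
Choose $\epsilon_1$ so small that $C\epsilon\le\frac12\langle y,\Lambda y\rangle$ in (23). Then (23) bounds $\sigma^2T$ by a constant, and any larger $C_1$ proves the theorem. ∎
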